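\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\FF}{{\bf F}}
\newcommand{\xx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Subcritical Fokker-Planck equation: a short proof]
{A short proof of the decay estimates for the Fokker-Planck equation with subcritical confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kavian, Mischler and Ndao on subgeometric convergence to equilibrium for the Fokker-Planck equation with a weakly confining force, not necessarily a gradient. All Lebesgue exponents and all weights follow from one estimate without weights: up to a stretched exponential error, the distance to equilibrium at time $t$ is controlled by the mass initially outside a ball of radius of order $t^{1/(2-\gamma)}$. This estimate comes from one explicit barrier for the adjoint equation, of the type used by Porretta. The proof needs fewer assumptions on the force than the original one, and it reaches the optimal polynomial rate.
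\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long time behaviour of the solutions $f=f(t,x)$, $t\ge0$, $x\in\R^d$, $d\ge1$, of
\begin{equation}\label{eq:FP}
\partial_t f=\LL f:=\Delta f+{\rm div}(f\,\FF),\qquad f(0,\cdot)=f_0,
\end{equation}
when the force $\FF:\R^d\to\R^d$ is only weakly confining. We fix $\gamma\in(0,1)$, write $\xx:=(1+|x|^2)^{1/2}$, and assume throughout that
\begin{equation}\label{eq:H}
\FF\ \text{is bounded and Lipschitz},\qquad
\liminf_{|x|\to\infty}\frac{x\cdot\FF(x)}{|x|^\gamma}\ge1 .
\end{equation}
The model case is $\FF=\nabla\xx^\gamma/\gamma$. O.~Kavian, S.~Mischler and M.~Ndao \cite{KMN} work with fields $\FF\in C^1$ such that, for some $C_F\ge d$ and $C_F',R_0>0$,
\begin{equation}\label{eq:HKMN}
\begin{gathered}
x\cdot\FF\ge|x|\xx^{\gamma-1}\quad\text{and}\quad{\rm div}\,\FF\le C_F|x|^{\gamma-2}\quad\text{for }|x|\ge R_0,\\
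|D\FF|\le C_F'\xx^{\gamma-2}\quad\text{on }\R^d .
\end{gathered}
\end{equation}
Since $\gamma-2<-1$, integrating the last bound along rays shows that such a field is bounded. Thus \eqref{eq:HKMN} implies \eqref{eq:H}.

\smallskip
For $p\in[1,\infty]$, with conjugate exponent $p'$, we set $\|g\|_{L^p(m)}:=\|gm\|_{L^p}$. The weights of interest are
\begin{align}
m(x)&=\xx^k, && k>d/p',\label{eq:mpoly}\\
m(x)&=\exp(\kappa\xx^s), && 0<s<\gamma,\ \kappa>0,\quad\text{or}\quad s=\gamma,\ 0<\kappa<1/\gamma.\label{eq:mexp}
\end{align}
In each case $m\ge1$ and $m^{-1}\in L^{p'}$, so that $L^p(m)\subset L^1\cap L^p$. The mass of $g\in L^1$ is $\M(g):=\int g\,dx$. A \emph{solution} is a function $f\in C([0,\infty);L^1)$ with $f(0)=f_0$ which satisfies the equation in the sense of distributions. By linearity we only consider real valued functions.

The first statement provides the semigroup and the equilibrium.

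\begin{theo}\label{th:G}
Assume \eqref{eq:H}. For every $f_0\in L^1$, problem \eqref{eq:FP} has a unique solution $f(t)=S_\LL(t)f_0$, and the semigroup $S_\LL$ preserves positivity and mass. There is a unique $G\in L^1$ with $\LL G=0$ and $\M(G)=1$. It satisfies
\begin{equation}\label{eq:Gbound}
0\le G\le C_\kappa\,e^{-\kappa\xx^\gamma}\qquad\text{for every }\kappa\in(0,1/\gamma),
\end{equation}
and therefore belongs to all the spaces $L^p(m)$ above.
\end{theo}

The second one is the main result.

\begin{theo}\label{th:main}
Assume \eqref{eq:H}, let $p\in[1,\infty]$, and let $m$ be as in \eqref{eq:mpoly} or \eqref{eq:mexp}. There are $C,\lambda>0$ such that, for all $f_0\in L^p(m)$ and $t\ge0$,
\begin{equation}\label{eq:main}
\|f(t)-\M(f_0)G\|_{L^p}\le C\,\Theta_m(t)\,\|f_0-\M(f_0)G\|_{L^p(m)},
\end{equation}
where
\[
\Theta_m(t):=(1+t)^{-\frac{k-d/p'}{2-\gamma}}\ \text{ in case \eqref{eq:mpoly}},\qquad
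\Theta_m(t):=\exp\bigl(-\lambda t^{\frac{s}{2-\gamma}}\bigr)\ \text{ in case \eqref{eq:mexp}}.
\]
\end{theo}

\begin{rem}
The main theorem of \cite{KMN} is \eqref{eq:main} under \eqref{eq:HKMN}. Its exponential weights and rates are those above. For polynomial weights it requires $k>k^*:=\max(d,C_F)/p'$ and gives the rate $(1+t)^{-\beta}$ for every $\beta<(k-k^*)/(2-\gamma)$. As $k^*\ge d/p'$, Theorem~\ref{th:main} contains it. In addition $C_F$ disappears and the endpoint exponent is reached; this exponent is optimal (Remark~\ref{rem:opt}). Under \eqref{eq:HKMN}, our constants can be computed from $d,\gamma,R_0,\|\FF\|_{L^\infty},p$ and $m$. Outside its main theorem, \cite{KMN} also states a lower bound on $G$ and a variant of \eqref{eq:main} with a weight on the left. We neither use nor reprove these.
\end{rem}

\begin{rem}
Earlier subgeometric rates for \eqref{eq:FP} are due to G.~Toscani and C.~Villani \cite{TV} and M.~R\"ockner and F.-Y.~Wang \cite{RW} for gradient forces, and to R.~Douc, G.~Fort and A.~Guillin \cite{DFG} and D.~Bakry, P.~Cattiaux and A.~Guillin \cite{BCG} for general ones. The only proof we know that covers all $p$ and all $m$ is that of \cite{KMN}. It has three parts.
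\begin{enumerate}
\item[(i)] The equilibrium is constructed by a fixed point theorem and the strong maximum principle.
\item[(ii)] Decay in one reference space is obtained from a weak Poincar\'e type inequality, or from a lower bound on the semigroup and the subgeometric Harris theorem. The latter theorem now has a deterministic proof, by J.~A.~Ca\~nizo and S.~Mischler \cite{CM}.
\item[(iii)] The decay is carried over to each $L^p(m)$ through a splitting $\LL=\mathcal A+\mathcal B$, weighted decay and regularization estimates for $S_{\mathcal B}$, and iterated Duhamel formulas.
\end{enumerate}
Below, (ii) is one comparison with an explicit function, (i) is a consequence of (ii), and (iii) is replaced by H\"older's inequality and smoothing over one unit of time.
\end{rem}

\begin{rem}
The work closest to ours is that of A.~Porretta \cite{P}. For a large class of local and nonlocal diffusions, he deduces decay in weighted $L^1$ norms, including subgeometric decay, from bounds of the form
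\[
u(t,x)-u(t,y)\le a(t)\bigl[W(x)+W(y)+\psi(|x-y|)\bigr]
\]
on viscosity solutions of the adjoint equation, where $W$ is a Lyapunov function matched to the weight of the space. The bracket is the additive distance of A.~Eberle, A.~Guillin and R.~Zimmer \cite{EGZ}, who also treat subgeometric rates and who build on M.~Hairer and J.~Mattingly \cite{HM}. The computation at a maximum point is the doubling of variables of H.~Ishii and P.-L.~Lions \cite{IL}, an analytic form (see \cite{PP}) of the reflection coupling of T.~Lindvall and L.~C.~G.~Rogers \cite{LR}. See \cite{PR} for recent hypoelliptic extensions.

Proposition~\ref{prop:osc} is an instance of this method, for which we claim no novelty. Our observation is that its most elementary instance already yields the whole of Theorem~\ref{th:main}. Bounded classical solutions and a single function $W$ suffice, with $a$ and $\psi$ in closed form. No weighted norm or seminorm has to be propagated over long times, and the barrier depends neither on $p$ nor on $m$.
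\end{rem}

Here is the idea of the proof. The force needs a time of order at most $\rho^{2-\gamma}$ to bring back a particle from distance $\rho$. At time $t$, the mass that started within distance $\rho=\delta t^{1/(2-\gamma)}$ should therefore be well mixed, and about the remaining mass we use only that it is conserved. The precise statement is that, when $\M(g)=0$,
\begin{equation}\label{eq:key}
\|S_\LL(t+1)g\|_{L^p}\le C\Bigl(e^{-\rho^\gamma}\|g\|_{L^1}+\int_{\xx>\rho}|g|\,dx\Bigr).
\end{equation}
The weight $m$ enters only afterwards, to bound the right-hand side. We prove \eqref{eq:key} by duality, with solutions $u$ of the adjoint equation such that $|u|\le1$. As in \cite{RW}, this uniform bound makes up for the missing spectral gap. It forces any contact between $u$ and the barrier to occur in a ball of radius comparable to $\rho$, where the confinement acts at a rate at least of order $\rho^{2\gamma-2}$. It also gives the last term of \eqref{eq:key} for free. Cutting the datum at this radius is tried in a remark in the introduction of \cite{KMN}, with a loss in the rate; in the form \eqref{eq:key} nothing is lost.

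\smallskip
Section~\ref{sec:short} contains standard short time facts, in which the confinement plays no role. The barrier argument is in Section~\ref{sec:barrier}. Theorem~\ref{th:G} is completed in Section~\ref{sec:stat}, and Theorem~\ref{th:main} is proved in Section~\ref{sec:decay}.

\section{Short time estimates on $S_\LL$}\label{sec:short}

We quote one result, the classical solvability of the Cauchy problem with its maximum principle \cite[Ch.~IV, Theorem~5.1, and Ch.~I, \S2]{LSU}. \emph{If $\FF$ is bounded and Lipschitz and $\varphi\in C_c^\infty(\R^d)$, the problem
\begin{equation}\label{eq:adj}
\partial_tu=\LL^*u:=\Delta u-\FF\cdot\nabla u,\qquad u(0,\cdot)=\varphi,
\end{equation}
has a unique solution such that $u,\partial_tu,\nabla u,D^2u$ are continuous and bounded on $[0,T]\times\R^d$ for every $T>0$. It satisfies $\inf\varphi\le u\le\sup\varphi$.}

\begin{lem}\label{lem:short}
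For $f_0\in L^1$, problem \eqref{eq:FP} has a unique solution $S_\LL(t)f_0$. The semigroup $S_\LL$ preserves positivity and mass, and for $\varphi,u$ as in \eqref{eq:adj},
\begin{equation}\label{eq:dual}
\int\varphi\,S_\LL(t)f_0\,dx=\int u(t,x)f_0(x)\,dx .
\end{equation}
If $p\in[1,\infty]$ and $\omega>0$ is a weight such that $\log\omega$ is Lipschitz, then
\begin{align}
\|S_\LL(t)f_0\|_{L^p(\omega)}&\le C\|f_0\|_{L^p(\omega)}\qquad(0\le t\le1),\label{eq:pp}\\
\|S_\LL(1)f_0\|_{L^p(\omega)}&\le C\|f_0\|_{L^1(\omega)}.\label{eq:1p}
\end{align}
\end{lem}

Weights other than $\omega=1$ will be used only for the stationary problem.

\begin{proof}[Proof of Lemma~\ref{lem:short}]
{\bf Step 1. Existence.} Let $H_t$ be the heat kernel and $\ell$ the Lipschitz constant of $\log\omega$. We have $\omega(x)\le e^{\ell|x-y|}\omega(y)$, and $e^{\ell|\cdot|}(H_t+\sqrt t\,|\nabla H_t|)\le CH_{2t}$ for $0<t\le1$. For these $t$ and $1\le q\le r\le\infty$, Young's inequality gives
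\begin{equation}\label{eq:young}
\|H_t*g\|_{L^r(\omega)}+\sqrt t\,\|\nabla H_t*g\|_{L^r(\omega)}
\le C\,t^{-\frac d2(\frac1q-\frac1r)}\|g\|_{L^q(\omega)}.
\end{equation}
We solve the integral form of \eqref{eq:FP},
\begin{equation}\label{eq:mild}
f(t)=H_t*f_0+\int_0^t{\rm div}\bigl(H_{t-\tau}*(f(\tau)\FF)\bigr)\,d\tau,
\end{equation}
on $[0,1]$ by its Picard series. By \eqref{eq:young} with $q=r=p$ and induction, the $n$-th term has $L^p(\omega)$ norm at most $C^{n+1}t^{n/2}\|f_0\|_{L^p(\omega)}/\Gamma(1+n/2)$. The case $p=1$, $\omega=1$ shows that the series converges in $C([0,1];L^1)$ to a solution, which we continue by unit time steps. The general case gives \eqref{eq:pp}.

\smallskip\noindent
{\bf Step 2. Duality.} Let $f$ be any solution. By cut-off, mollification and dominated convergence,
\begin{equation}\label{eq:weak}
\int f(t)\zeta(t)\,dx-\int f_0\,\zeta(0)\,dx=\int_0^t\!\!\int f\,(\partial_\tau\zeta+\LL^*\zeta)\,dx\,d\tau
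\end{equation}
whenever $\zeta,\partial_\tau\zeta,\nabla\zeta,D^2\zeta$ are continuous and bounded on $[0,t]\times\R^d$. The choice $\zeta=1$ gives conservation of mass. The choice $\zeta(\tau)=u(t-\tau)$ gives \eqref{eq:dual}, which implies positivity and uniqueness, hence the semigroup property.

\smallskip\noindent
{\bf Step 3. Smoothing.} If $0\le\frac1q-\frac1r\le\frac1{2d}$ and $0<t\le1$, then \eqref{eq:mild}, \eqref{eq:young} and \eqref{eq:pp} give
\[
\|S_\LL(t)f_0\|_{L^r(\omega)}\le C\Bigl(t^{-1/4}+\int_0^t(t-\tau)^{-3/4}\,d\tau\Bigr)\|f_0\|_{L^q(\omega)}.
\]
We apply this $2d$ times with $t=1/(2d)$, moving the reciprocal of the exponent from $1$ to $1/p$ in equal steps, and obtain \eqref{eq:1p}.
\end{proof}

\section{A barrier for the adjoint equation and a tail estimate on $S_\LL$}\label{sec:barrier}

For $0<\kappa<1/\gamma$, set
\[
W_\kappa:=e^{\kappa\xx^\gamma},\qquad
\xi_\kappa:=c_\kappa\xx^{2\gamma-2}W_\kappa,\qquad
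c_\kappa:=\tfrac14\kappa\gamma(1-\kappa\gamma).
\]
The confinement is used only through the usual Lyapunov inequality.

\begin{lem}\label{lem:lyap}
There is $b_\kappa>0$ such that $\LL^*W_\kappa\le b_\kappa-2\xi_\kappa$ on $\R^d$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:lyap}]
Since $\nabla\xx^\gamma=\gamma\xx^{\gamma-2}x$ and $\Delta\xx^\gamma\le\gamma d\xx^{\gamma-2}$,
\[
\LL^*W_\kappa\le\kappa\gamma\Bigl[\kappa\gamma+\frac{d-x\cdot\FF}{\xx^\gamma}\Bigr]\xx^{2\gamma-2}W_\kappa .
\]
By \eqref{eq:H}, the bracket is at most $-(1-\kappa\gamma)/2$ outside some ball. On that ball, $\LL^*W_\kappa+2\xi_\kappa$ is bounded.
\end{proof}

As $\gamma<1$, the value $\kappa=1$ is allowed. We write $W,\xi,b,c$ for $W_1,\xi_1,b_1,c_1$. Let $A:=\|\FF\|_{L^\infty}>0$. Since $\xi$ tends to infinity, there is $D>0$ such that $\xi(x)\ge2b$ for $|x|\ge D/2$. We define
\[
K:=\frac{b\,e^{AD}}{A^2},\qquad
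\eps:=\frac{c}{1+K},\qquad
R(t):=(\eps t)^{\frac1{2-\gamma}} .
\]

\begin{prop}\label{prop:osc}
Let $u$ solve \eqref{eq:adj} with $|\varphi|\le1$. For all $t\ge0$ and $x,y\in\R^d$,
\[
|u(t,x)-u(t,y)|\le2e^{-R(t)^\gamma}\bigl(W(x)+W(y)+K\bigr).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
Set
\[
a(t):=2e^{-R(t)^\gamma},\quad
\psi(r):=K(1-e^{-Ar}),\quad
\Psi(x,y):=W(x)+W(y)+\psi(|x-y|).
\]
By symmetry, it suffices to show that
\[
\Phi(t,x,y):=u(t,x)-u(t,y)-a(t)\Psi(x,y)\le0 .
\]
Suppose that this fails somewhere in $[0,T]\times\R^{2d}$. As $|u|\le1$ and $W$ tends to infinity, $\Phi$ has a positive maximum over this set, at a point $(t,x,y)$. We write $a=a(t)$, $R=R(t)$, $\Psi=\Psi(x,y)$ and $r=|x-y|$.

\smallskip\noindent
{\bf Step 1. Location of the maximum.} We have $0<a\Psi<u(t,x)-u(t,y)\le2$. Hence $x\ne y$, and $W(x),W(y)<e^{R^\gamma}$, that is, $\xx,\langle y\rangle<R$. In particular $t>0$, and
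\begin{equation}\label{eq:loc}
\xi(x)+\xi(y)\ge cR^{2\gamma-2}\bigl(W(x)+W(y)\bigr)\ge\eps R^{2\gamma-2}\,\Psi .
\end{equation}

\smallskip\noindent
{\bf Step 2. Space derivatives.} Put $v:=u(t,\cdot)-aW$, $w:=u(t,\cdot)+aW$ and $\nu:=(x-y)/r$. The first order conditions read
\[
\nabla v(x)=\nabla w(y)=a\psi'(r)\,\nu .
\]
Let $J$ be the reflection across the hyperplane bisecting the segment $[x,y]$. The function
\[
z\mapsto\Phi(t,z,Jz)=v(z)-w(Jz)-a\psi(|z-Jz|)
\]
is maximal at $z=x$, so its Laplacian is nonpositive there. The map $J$ is an isometry, and near $x$ the function $|z-Jz|$ is affine with gradient $2\nu$. Therefore
\[
\Delta v(x)-\Delta w(y)\le4a\psi''(r).
\]
Together with the first order conditions and the choice of $K$, this gives
\[
\LL^*v(x)-\LL^*w(y)\le a\bigl(4\psi''(r)+2A\psi'(r)\bigr)=-2ab\,e^{A(D-r)} .
\]
Adding $a\LL^*W(x)+a\LL^*W(y)$ and using Lemma~\ref{lem:lyap}, we get
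\begin{equation}\label{eq:space}
\begin{aligned}
\LL^*u(t,x)-\LL^*u(t,y)&\le a\bigl[2b\bigl(1-e^{A(D-r)}\bigr)-2\xi(x)-2\xi(y)\bigr]\\
&\le-a\bigl(\xi(x)+\xi(y)\bigr).
\end{aligned}
\end{equation}
Indeed, if $r\le D$, the first term in the bracket is nonpositive. If $r>D$, one of $|x|,|y|$ exceeds $D/2$, so that $2b\le\xi(x)+\xi(y)$.

\smallskip\noindent
{\bf Step 3. Time derivative.} Since $t>0$, we have $\partial_t\Phi\ge0$ at the maximum. Also $a'(t)=-\frac{\gamma}{2-\gamma}\,\eps R^{2\gamma-2}a$. By \eqref{eq:space} and \eqref{eq:loc},
\[
0\le\partial_t\Phi=\LL^*u(t,x)-\LL^*u(t,y)-a'(t)\Psi
\le\Bigl(\frac{\gamma}{2-\gamma}-1\Bigr)\eps R^{2\gamma-2}a\Psi<0,
\]
which is a contradiction.
\end{proof}

From now on,
\[
\rho(t):=2^{-1/\gamma}R(t)=\delta\,t^{\frac1{2-\gamma}},\qquad\delta:=2^{-1/\gamma}\eps^{\frac1{2-\gamma}} .
\]

\begin{cor}\label{cor:tail}
If $g\in L^1$ and $\M(g)=0$, then for all $t\ge0$
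\begin{equation}\label{eq:tail}
\|S_\LL(t)g\|_{L^1}\le2(2+K)\,e^{-\rho(t)^\gamma}\|g\|_{L^1}+2\int_{\xx>\rho(t)}|g|\,dx .
\end{equation}
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
Let $\varphi\in C_c^\infty$ with $|\varphi|\le1$, and write $\rho=\rho(t)$. By \eqref{eq:dual} and $\M(g)=0$,
\[
\int\varphi\,S_\LL(t)g\,dx=\int\bigl(u(t,x)-u(t,0)\bigr)g(x)\,dx .
\]
If $\xx\le\rho$, then $W(0)\le W(x)\le e^{\rho^\gamma}$. As $R(t)^\gamma=2\rho^\gamma$, Proposition~\ref{prop:osc} gives $|u(t,x)-u(t,0)|\le2(2+K)e^{-\rho^\gamma}$. If $\xx>\rho$, we bound this difference by $2$. It remains to take the supremum over $\varphi$.
\end{proof}

\section{The stationary problem}\label{sec:stat}

\begin{proof}[Proof of Theorem~\ref{th:G}]
The assertions on $S_\LL$ are in Lemma~\ref{lem:short}. By that lemma, a function $G\in L^1$ solves $\LL G=0$ if and only if $S_\LL(t)G=G$ for all $t$.

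\smallskip\noindent
{\bf Step 1. Existence and uniqueness.} Take a compactly supported probability density $f_0$. For $h\in[0,1]$, the functions $g_h:=S_\LL(h)f_0-f_0$ have zero mass, and they are bounded in $L^1(W)$ by \eqref{eq:pp}. Thus \eqref{eq:tail} gives
\[
\|S_\LL(t+h)f_0-S_\LL(t)f_0\|_{L^1}=\|S_\LL(t)g_h\|_{L^1}\le Ce^{-\rho(t)^\gamma}.
\]
Since $\sum_ne^{-\rho(n)^\gamma}<\infty$, the family $S_\LL(t)f_0$ converges in $L^1$ as $t\to\infty$. Its limit $G$ is a probability density fixed by $S_\LL$. The difference of two stationary solutions of unit mass vanishes, as one sees by letting $t\to\infty$ in \eqref{eq:tail}.

\smallskip\noindent
{\bf Step 2. Upper bound.} Let $\theta$ be smooth, concave and nondecreasing on $[0,\infty)$, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. The function $\zeta_n:=n\,\theta(W_\kappa/n)$ is constant outside a compact set. By \eqref{eq:weak}, concavity and Lemma~\ref{lem:lyap},
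\[
0=\int G\,\LL^*\zeta_n\le\int G\,\theta'(W_\kappa/n)\,\LL^*W_\kappa
\le b_\kappa-2\int_{W_\kappa\le n}G\,\xi_\kappa .
\]
Hence $G\xi_\kappa\in L^1$ for all $\kappa\in(0,1/\gamma)$. Since $W_\kappa\le C\xi_{\kappa'}$ for $\kappa<\kappa'<1/\gamma$, we get $G\in L^1(W_\kappa)$ in the same range. Then $G=S_\LL(1)G\in L^\infty(W_\kappa)$ by \eqref{eq:1p}, which is \eqref{eq:Gbound}.
\end{proof}

\section{The decay estimate}\label{sec:decay}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $g:=f_0-\M(f_0)G$, so that $\M(g)=0$ and $f(t)-\M(f_0)G=S_\LL(t)g$. For $t\le1$, estimate \eqref{eq:main} follows from \eqref{eq:pp} with $\omega=1$, because $m\ge1$.

Let $t\ge1$ and $\rho:=\rho(t-1)$. We use \eqref{eq:1p} with $\omega=1$, then \eqref{eq:tail} and H\"older's inequality:
\begin{align*}
\|S_\LL(t)g\|_{L^p}&\le C\|S_\LL(t-1)g\|_{L^1}\\
&\le C\Bigl[e^{-\rho^\gamma}\|m^{-1}\|_{L^{p'}}+\|m^{-1}{\bf 1}_{\xx>\rho}\|_{L^{p'}}\Bigr]\|g\|_{L^p(m)} .
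\end{align*}

If $m=\xx^k$, both terms in the bracket are at most $C(1+\rho)^{-(k-d/p')}$. This is at most $C\Theta_m(t)$, since $1+\rho$ is comparable to $(1+t)^{1/(2-\gamma)}$.

If $m=\exp(\kappa\xx^s)$, the first term is at most $Ce^{-\rho^s}$, because $s\le\gamma$. The second is at most $e^{-\kappa\rho^s/2}\|m^{-1/2}\|_{L^{p'}}$. Since $\rho^s\ge\delta^s(t^{s/(2-\gamma)}-1)$, the bracket is at most $C\Theta_m(t)$ with $\lambda:=\delta^s\min(1,\kappa/2)$.
\end{proof}

\begin{rem}\label{rem:opt}
Apart from the values of $C$ and $\lambda$, the rates are optimal as soon as $|\FF|\le C\xx^{\gamma-1}$, which holds for the model force.

To see this, take $\chi\in C_c^\infty(\{|x|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le1/2$. For $N\ge1$, the function $\chi_N:=\chi(\cdot/N)$ satisfies $|\LL^*\chi_N|\le C_1N^{\gamma-2}$. Let $f_0$ be the uniform probability density on $\{N<|x|<2N\}$, and let $t:=N^{2-\gamma}/(4C_1)$. By \eqref{eq:weak}, $\int f(t)\chi_N\le1/4$. Fix a ball $B$ with $\int_BG\ge1/2$. For $N$ large, $\chi_N=1$ on $B$, so that $\int_B(G-f(t))\ge1/4$. Writing $m(2N)$ for the value of $m$ on $\{|x|=2N\}$, we then have
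\[
\|f(t)-G\|_{L^p}\ge\tfrac14|B|^{-1/p'},\qquad
\|f_0-G\|_{L^p(m)}\le C\,m(2N)\,N^{-d/p'} .
\]
Any rate for which \eqref{eq:main} holds is therefore, for large $t$, at least a constant times $N^{d/p'}/m(2N)$, where $N=(4C_1t)^{1/(2-\gamma)}$. This quantity is of order $t^{-(k-d/p')/(2-\gamma)}$ in case \eqref{eq:mpoly}, and at least $\exp(-Ct^{s/(2-\gamma)})$ in case \eqref{eq:mexp}.
\end{rem}

\end{document}
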